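# On the Complexity of Optimal Scheduling in Half-Duplex Relay Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we settle the complexity of scheduling a Gaussian network with $N$ half-duplex, single-antenna relays. The capacity of such a network is given, up to a gap that depends only on $N$, by a linear program over $2^N$ listen/transmit states and $2^N$ cuts. It has been open whether this program can be solved in polynomial time, even for the diamond network, which has one layer of relays. For the diamond network, we answer positively. As in dynamic decode and forward, we let the information accumulated at the relays determine who listens. Once the relays are ranked by this quantity, the best of the $2^N$ states is a longest path in a trellis of size $O(N^3)$. This gives an explicit protocol and an exact polynomial-time scheduling algorithm. For deeper networks, the answer is negative. With two layers of relays, it is NP-hard to approximate the capacity to within any fixed polynomial number of bits. With three layers, it is NP-hard even if a small constant relative error is also allowed.

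## 1 Introduction

The capacity of Gaussian relay networks is now known to within a gap that grows linearly with the number of nodes and does not depend on the channel gains [2]–[4]. For full-duplex relays, the approximation is a minimum cut, which can be computed in polynomial time [5]. Half-duplex relays must also be scheduled: one has to divide the time among the $2^N$ possible sets of transmitting relays.

Brahma, Fragouli and Özgür [6] conjectured that $N+1$ of these states suffice in a diamond network. Cardone, Tuninetti and Knopp [7] proved this for all networks, but their proof does not locate the states efficiently. This left the following open problem: *can the approximate capacity, and a schedule that attains it, be computed in time polynomial in $N$?* Positive answers are known for line networks [8], for layered networks with few relays per layer [9], and for beam-steering networks, in which a node uses one link at a time [10]. For the diamond network, the solutions known to us require two relays [11] or special conditions on the gains [12].

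A related scheme is the dynamic decode and forward (DDF) protocol, which Azarian, El Gamal and Schniter [1] introduced to improve the diversity-multiplexing tradeoff. A DDF relay has no preassigned listening period. Its mode is decided by the amount of information it has accumulated. In the multi-relay analysis of [1], the relays are ranked by this progress, after which only a running extremum of their gains matters. Both features have analogues in the scheduling problem, for which we obtain the following results.

1. For the diamond network, we define the weight of a state in terms of the relays' backlogs and find a state of maximum weight in $O(N^3)$ operations. Repeating this choice gives an explicit DDF protocol that approaches the approximate capacity to within $\log N$ bits.

2. We compute the approximate capacity of any diamond network exactly in polynomial time, together with an optimal schedule of at most $N+1$ states. A direct source-destination link is allowed.

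3. We prove that the problem is NP-hard with two layers of relays, for every polynomial additive gap. With three layers, it has no polynomial-time approximation scheme unless P = NP. Both statements also apply to the Shannon capacity.

Several of our tools come from earlier work. The use of the Lovász extension to dualize the scheduling program is due to [7]. Choosing a maximum-weight state from backlogs, and the accompanying drift argument, come from backpressure scheduling [13], [14]. Splitting the message among the relays of a full-duplex diamond network, at a loss of order $\log N$, is due to Chern and Özgür [15]. What these works do not provide is an efficient maximization over the states. On the negative side, hardness was known for selecting the best single half-duplex route [8] and for scheduling under collision constraints [16]. Neither result concerns the capacity when all relays and all coding schemes are allowed.

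We write $[k]=\{1,\dots,k\}$ and $(x)^+=\max\{x,0\}$. Logarithms are to base 2, a maximum over the empty set is zero, and $\mathbf 1\{\cdot\}$ is an indicator.

Section 2 gives the model and the known results that we use. Section 3 treats the diamond network, Section 4 treats deeper networks, and Section 5 concludes. All proofs are in the Appendix.

## 2 Background

The following assumptions hold throughout.

1. The network has a source, a destination and $N$ relays, each with one antenna. Transmit powers and complex Gaussian noise variances equal one. The gains are fixed and known, and are given to an algorithm in binary.

2. A relay either listens or transmits. A *state* is the set $S\subseteq[N]$ of transmitting relays. A *schedule* is a probability distribution $\lambda$ on states, presented as a list of its nonzero entries.

3. A network has $K$ *layers* if the relays are divided into $K$ groups and links run only from the source to the first group, from each group to the next, and from the last group to the destination. A *diamond network* has one layer, and we allow it an additional source-destination link.

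We also need the following definitions and results.

1. A *cut* is the set $\Omega\subseteq[N]$ of relays on the source side. Let $H_{\Omega,S}$ be the channel matrix from the source and the transmitting relays in $\Omega$ to the destination and the listening relays outside $\Omega$. Define
$$I(\Omega,S)=\log\det\big(\mathrm{Id}+H_{\Omega,S}H_{\Omega,S}^{\dagger}\big),$$
$$R(\lambda)=\min_\Omega\sum_S\lambda_S I(\Omega,S),\qquad C=\max_\lambda R(\lambda).\tag{1}$$
The Shannon capacity differs from $C$ by $O(N)$ bits, and any schedule $\lambda$ supports the rate $R(\lambda)-O(N)$. The implied constants are absolute [2]–[4].

2. For each $S$, the function $\Omega\mapsto I(\Omega,S)$ is submodular [5].

3. Let $f$ be submodular on the subsets of $[N]$. For a permutation $\sigma$, let
$$A_\sigma(q)=f(\emptyset)+\sum_{k=1}^N q_{\sigma(k)}\big[f(\sigma([k]))-f(\sigma([k-1]))\big].$$
Then, for $q\in[0,1]^N$,
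$$\int_0^1 f(\{i:q_i\ge\theta\})\,d\theta=\max_\sigma A_\sigma(q),\tag{2}$$
and any $\sigma$ that sorts $q$ in decreasing order attains the maximum [17].

4. Consider a feasible, bounded linear program whose inequalities have polynomial encoding length. Suppose that, for any rational point, one can find a violated inequality or certify feasibility in polynomial time. Then the optimum and a basic optimal dual solution can be found in polynomial time [18, Theorem 6.4.9 and Lemma 6.5.15]. The number of nonzero dual multipliers is at most the number of primal variables.

5. Consider 3-CNF formulas with three distinct variables per clause and five occurrences of each variable. For some $\epsilon_0>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a fraction $\epsilon_0$ of the clauses [19].

## 3 The Half-Duplex Diamond Network

Let $h_i$ and $g_i$ be the gains into and out of relay $i$, and let $h_0$ be the direct gain. Put $\ell_i=\log(1+|h_i|^2)$ and $r_i=\log(1+|g_i|^2)$. Expanding the determinant gives
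$$I(\Omega,S)=\log\Big[\Big(1+\sum_{i\notin\Omega\cup S}|h_i|^2\Big)\Big(1+\sum_{i\in\Omega\cap S}|g_i|^2\Big)+|h_0|^2\Big].\tag{3}$$
As is customary for this network, we keep only the strongest link in each sum:
$$F(\Omega,S)=\max\Big\{\ell_0,\ \max_{i\notin\Omega\cup S}\ell_i+\max_{i\in\Omega\cap S}r_i\Big\},$$
$$C_\diamond=\max_\lambda\min_\Omega\sum_S\lambda_SF(\Omega,S).\tag{4}$$
For $\ell_0=0$, this is the program studied in [6], [12]. From (3),
$$F\le I\le F+\log(N^2+1).$$
Hence $C_\diamond$ is within $\log(N^2+1)$ bits of $C$, and an optimal schedule for (4) is optimal for (1) to the same accuracy.

### 3.1 Choosing the State from the Backlogs

Let $q_i\in[0,1]$ be the normalized *backlog* of relay $i$, that is, the information it has decoded but not yet forwarded. A relay with a large backlog naturally belongs to the source side of a cut. We therefore define the *weight* of a state by
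$$W(q,S)=\int_0^1F(\{i:q_i\ge\theta\},S)\,d\theta .$$
This is an average of cut values. Averaging it further over an optimal schedule shows that
$$\max_S W(q,S)\ge C_\diamond\qquad\text{for every }q\in[0,1]^N.\tag{5}$$

Now label the relays so that $q_1\ge\dots\ge q_N$, and set $q_0=1$ and $q_{N+1}=0$. Define the running maxima
$$a_k=\max_{i>k,\ i\notin S}\ell_i,\qquad b_k=\max_{i\le k,\ i\in S}r_i .\tag{6}$$
Then
$$W(q,S)=\sum_{k=0}^N(q_k-q_{k+1})\max\{\ell_0,\,a_k+b_k\}.\tag{7}$$
One ranking thus serves both hops. The first hop reads it from the right, and the second hop reads it from the left.

**Theorem 1.** *For every $q\in[0,1]^N$, a state that maximizes $W(q,S)$ can be found with $O(N^3)$ arithmetic operations.*

*Proof:* See Section 6.1.

### 3.2 A Dynamic Decode and Forward Protocol

In this subsection there is no direct link. Let $M=\max_i\max\{\ell_i,r_i\}>0$. The protocol evaluates (6) and (7) with the reduced values $\ell_i^-=(\ell_i-\log N)^+$ in place of $\ell_i$.

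The transmission consists of $T$ slots of equal length. Relay $i$ holds a backlog $Q_i$, measured in bits divided by the slot length and initially zero. Given a threshold $B$, each slot proceeds as follows.

1. Set $q_i=\min\{Q_i/B,1\}$, rank the relays, and choose a state of maximum weight.

2. The source superimposes fresh data for the listeners. Relay $i$ is offered the rate $u_i=a_{i-1}-a_i$, but receives no data if $Q_i\ge B$. It decodes its data and stores it.

3. At the same time, each transmitting relay sends at rate $v_i=b_i-b_{i-1}$, padding with dummy bits if its backlog runs out. The destination decodes all these streams.

**Theorem 2.** *Let $T\ge N$ and $B=M\sqrt{T/N}$. As the slot length grows, the protocol achieves every rate below*
$$C_\diamond-\log N-3M\sqrt{N/T}.$$
*Its scheduling cost is $O(N^3)$ operations per slot.*

*Proof:* See Section 6.2.

As in [1], the listening times follow from the accumulated information, and the source need not fall silent when relays transmit. Here, however, each relay decodes only its own part of the message and may return to listening.

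### 3.3 Exact Optimal Schedules

The same choice of state solves the scheduling program exactly.

**Theorem 3.** *For every diamond network, with or without a direct link,*
$$C_\diamond=\min_{q\in[0,1]^N}\max_S W(q,S).\tag{8}$$
*Given nonnegative rational $\ell_0,\ell_i,r_i$, one can compute $C_\diamond$ and an optimal schedule with at most $N+1$ states in polynomial time.*

*Proof:* See Section 6.3.

We add two remarks.

1. A min-max identity of the form (8), and the existence of an optimal schedule with $N+1$ states, go back to [7]. The new statement is the running time. Irrational link values can be rounded, since an error of $\epsilon$ in each changes $C_\diamond$ by at most $2\epsilon$.

2. A minimizing backlog vector is a short certificate of optimality. For example, let $(\ell_1,r_1)=(1,2)$, $(\ell_2,r_2)=(2,1)$ and $\ell_0=0$. At $q=(1/3,2/3)$, the states $\emptyset,\{1\},\{2\},\{1,2\}$ have weights $1,4/3,4/3,1$. The bound $4/3$ is met by using $\{2\}$ for two thirds of the time and $\{1\}$ for the rest.

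## 4 The Half-Duplex Layered Network

Theorem 3 does not extend to a second layer unless P = NP. Below, *solving a network to within $E$* means either estimating $C$ with error at most $E$ or finding a schedule with $R(\lambda)\ge C-E$. The theorems hold for both tasks.

**Theorem 4.** *For all fixed integers $K\ge2$ and $p\ge1$, it is NP-hard to solve networks with $K$ layers to within $N^p$ bits.*

*Proof:* See Sections 6.4 and 6.5.

**Theorem 5.** *There is a constant $\gamma>0$ such that, for all fixed integers $K\ge3$ and $p\ge1$, it is NP-hard to solve networks with $K$ layers to within $\gamma C+N^p$ bits.*

*Proof:* See Sections 6.4 and 6.6.

The Shannon capacity is within $O(N)$ bits of $C$, so estimating it to these accuracies is also NP-hard. Thus, unless P = NP, the capacity of half-duplex networks with $K$ layers can be approximated to a polynomial gap in polynomial time if and only if $K=1$. With full-duplex relays, this is possible for every topology [5].

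The source of the hardness is superposition coding. We construct a transmitter with receivers of strengths $1,2,\dots,n$ that is used efficiently only when its listeners are exactly the odd or exactly the even receivers. This parity is a Boolean variable that can be read at $n$ places. With two layers, a network can contain many such transmitters and impose constraints among them.

The gains in our construction are integers with polynomially many bits. Large gains are necessary for such a result, since otherwise the allowed error would exceed the capacity.

## 5 Conclusions

We determined the complexity of approximating the capacity of layered half-duplex networks. With one layer, ranking the relays by accumulated information reduces the choice among $2^N$ states to a path problem. This yields both a DDF protocol and an exact scheduling algorithm. With two or more layers, no efficient algorithm achieves a polynomial gap unless P = NP.

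Two questions remain. We do not know whether networks with exactly two layers admit an approximation scheme with small relative error. Also, Theorem 3 relies on the ellipsoid method, and a combinatorial exact algorithm would be of practical interest.

## 6 Appendix

### 6.1 Proof of Theorem 1

Sort $q$. Build a trellis with nodes $(k,a,b)$, where $0\le k\le N$, $a\in\{0,\ell_1,\dots,\ell_N\}$ and $b\in\{0,r_1,\dots,r_N\}$. For each $k\in[N]$ and each pair $(a,b)$, include two labelled arcs:
$$\text{listen:}\quad (k-1,\max\{a,\ell_k\},b)\to(k,a,b),$$
$$\text{transmit:}\quad (k-1,a,b)\to(k,a,\max\{b,r_k\}).$$
Give node $(k,a,b)$ the reward $(q_k-q_{k+1})\max\{\ell_0,a+b\}$.

Consider paths that start at a node $(0,a,0)$ and end at a node $(N,0,b)$. The labels of such a path specify a state $S$. Forward induction shows that the last coordinate at stage $k$ equals $b_k$ in (6). Backward induction shows that the middle coordinate equals $a_k$. Conversely, every state gives such a path.

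By (7), the reward of the path is $W(q,S)$. The trellis is acyclic and has at most $2N(N+1)^2$ arcs, so a path of maximum reward is found in $O(N^3)$ operations. ∎

### 6.2 Proof of Theorem 2

We first check that the rates can be decoded.

For the first hop, list the relays with $u_i>0$ in order of decreasing index, and renumber them $1,\dots,m$ for this paragraph. Their gains increase along the list, and their cumulative rates are $U_j=\ell_j^-$, with $U_0=0$. Superposition coding for the degraded Gaussian broadcast channel [20] needs the total power
$$\sum_{j=1}^m\frac{2^{U_j}-2^{U_{j-1}}}{|h_j|^2}\le\sum_{j=1}^m\frac{2^{U_j}-1}{|h_j|^2}\le\frac mN\le1 .$$
Here we used $2^{U_j}=(1+|h_j|^2)/N$.

For the second hop, let $A$ be a set of transmitters, and let $j$ be its last member with $v_j>0$, if there is one. Then
$$\sum_{i\in A}v_i\le b_j=r_j\le\log\Big(1+\sum_{i\in A}|g_i|^2\Big).$$
Hence $v$ lies in the multiple-access capacity region [20]. Scaling all rates by a factor slightly below one makes the error probability vanish in each of the $T$ slots.

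We now bound the throughput. Let $u_i'=u_i\mathbf 1\{Q_i<B\}$ be the admitted rate, and let $C^-$ be the value of (4) with $\ell_i^-$ in place of $\ell_i$. Then $C^-\ge C_\diamond-\log N$. Summation by parts in (7), together with (5), gives
$$W(q,S)=\sum_i(1-q_i)u_i'+\sum_iq_iv_i\ge C^- .$$
We could replace $u_i$ by $u_i'$ because they differ only when $q_i=1$.

Define $\psi(x)=\int_0^x\min\{(y)^+/B,1\}\,dy$ for real $x$, and let $\Psi=\sum_i\psi(Q_i)$. The function $\psi$ vanishes on the negative axis, satisfies $\psi'(Q_i)=q_i$, and has a $1/B$-Lipschitz derivative. In one slot, $Q_i$ becomes $(Q_i+u_i'-v_i)^+$. Also $u_i'v_i=0$, $\sum_iu_i'\le M$ and $\sum_iv_i\le M$. Therefore $\Psi$ increases by at most
$$\sum_iq_i(u_i'-v_i)+\frac{M^2}{B}\le\sum_iu_i'-C^-+\frac{M^2}{B}.$$

Since $\Psi$ starts at zero and is nonnegative, the data admitted in $T$ slots total at least $T(C^--M^2/B)$. No backlog exceeds $B+M$, so all but at most $N(B+M)$ of these data are delivered. The rate is at least
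$$C^--\frac{M^2}{B}-\frac{N(B+M)}{T}\ge C^--3M\sqrt{N/T}.$$
The scheduling cost follows from Theorem 1. ∎

### 6.3 Proof of Theorem 3

Substitute $|h_i|^2=2^{Z\ell_i}$ and $|g_i|^2=2^{Zr_i}$ in (3). Then $I(\Omega,S)/Z\to F(\Omega,S)$ as $Z\to\infty$, so $F(\cdot,S)$ is submodular. Let $A_{S,\sigma}$ be the associated affine functions in (2), and consider the program
$$\text{minimize } t\quad\text{subject to}\quad q\in[0,1]^N,\quad t\ge A_{S,\sigma}(q)\ \text{ for all }S,\sigma .\tag{9}$$
By (2), its value $t^*$ is the right side of (8). By (5), $t^*\ge C_\diamond$.

To test a point $(q,t)$, first check the bounds on $q$. Then sort $q$ by a permutation $\sigma$ and use Theorem 1 to find a state $S$ of maximum weight. If $t<W(q,S)$, the inequality indexed by $(S,\sigma)$ is violated. Otherwise, (2) shows that all the inequalities hold.

By [18], we obtain $t^*$ and a basic optimal dual solution in polynomial time. At most $N+1$ of its multipliers $y_{S,\sigma}\ge0$ are nonzero. They sum to one, and duality gives
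$$\sum_{S,\sigma}y_{S,\sigma}A_{S,\sigma}(q)\ge t^*\qquad\text{for all }q\in[0,1]^N .$$
Put $\lambda_S=\sum_\sigma y_{S,\sigma}$, and let $q$ be the indicator vector of a cut $\Omega$. Since $A_{S,\sigma}(q)\le W(q,S)=F(\Omega,S)$, we get $\sum_S\lambda_SF(\Omega,S)\ge t^*$. Hence $t^*=C_\diamond$, and $\lambda$ is optimal. ∎

### 6.4 The Construction Common to Theorems 4 and 5

**Balanced formulas.** A *balanced constraint* consists of two or four literals on distinct variables. It holds if exactly half of them are true. The next lemma combines the usual reduction to not-all-equal constraints with the expander method of [21].

**Lemma 1.** *There are constants $\Delta$ and $\epsilon>0$ for which the following is NP-hard. Given balanced constraints on $\nu$ variables, each occurring at most $\Delta$ times, distinguish the case in which all constraints can be satisfied (YES) from the case in which every assignment violates at least $\epsilon\nu$ of them (NO).*

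*Proof:* Start from a formula with $m$ clauses as in [19]. For clause $j$, say $a\vee b\vee c$, introduce variables $y_j,z_j,s_j,s_j'$ and the constraints
$$\{a,b,y_j,s_j\},\qquad\{\bar y_j,c,z_j,s_j'\}.$$
These can be satisfied by a choice of $y_j,s_j,s_j'$ exactly when $a,b,c,z_j$ are not all equal. Also add $\{z_j,\bar z_{j'}\}$ for every edge $jj'$ of an explicit bounded-degree graph on $[m]$ with edge expansion at least one.

A satisfying assignment of the formula extends to the new constraints, with every $z_j$ false. Conversely, suppose that an assignment violates $e$ constraints. Complementing all variables preserves each constraint, so we may assume that at most half of the $z_j$ are true. By expansion, at most $e$ of them are true. Hence at most $2e$ original clauses are violated. Finally, $\nu\le5m$. ∎

**Ports and switches.** Put $n=4\Delta$. Colour the constraints greedily with $\{2,\dots,n\}$, so that constraints sharing a variable have different colours. Let $w_1=1$ and $w_i=2$ for $i\ge2$. We create *ports*, each with an index in $[n]$, as follows.

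1. Each literal $x$ has a *ladder*, consisting of the ports $(x,1),\dots,(x,n)$. Port $(x,i)$ has index $i$.

2. Each constraint of colour $i$ has two *checks*, one for its literals and one for their negations. A check has a new port of index $i$ for each of its literals. We denote its size by $2\kappa$, where $\kappa\in\{1,2\}$.

3. The ports are paired into *switches*. A check port of index $i$ for the literal $x$ is paired with $(x,i)$. Each remaining port $(x,i)$ is paired with $(\bar x,i)$. A switch has the index of its ports.

A *configuration* declares each port open or closed. A *defect* is any of the following:

- a ladder whose open indices are neither exactly the odd nor exactly the even members of $[n]$;
- a check in which the number of open ports is not $\kappa$;
- a switch in which the number of open ports is not one.

Let $\delta$ be the number of defects, and let $\beta$ be the number of switches with two open ports. For $k\in[n]$, define
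$$U_k=\sum_x\max\{i\le k:(x,i)\text{ open}\}+\sum_{\text{checks of index}\le k}2\min\{t,\kappa\},$$
$$V_k=\sum_{\text{switches of index }i\le k}w_i,$$
where $t$ is the number of open ports in the check.

**Lemma 2.**

*(a) A YES instance has two complementary configurations without defects.*

*(b) In a NO instance, every configuration has $\delta\ge\max\{1,\epsilon\nu/\Delta\}$.*

*(c) Every configuration satisfies $\sum_{k=1}^n(U_k-V_k)\le3\beta-\delta/2$.*

*Proof:* For (a), fix a satisfying assignment. Open the odd ports in the ladders of true literals and the even ports in the other ladders. Open a check port exactly when its partner is closed. This configuration and its complement have no defects.

For (b), declare a variable $x$ true if $(x,1)$ is open. Consider a constraint, and suppose that there is no defect in the ladders or index-1 switches of its variables, in its checks, or in the switches of those checks. Then the constraint holds. Each defect affects at most $\Delta$ constraints, which proves (b).

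For (c), give a port of index $i$ the price $\pi_i$, where $\pi_1=\pi_n=3/2$ and $\pi_i=2$ otherwise.

Consider a ladder with open set $O=\{i_1<\dots<i_m\}$. Put $i_0=0$, $i_{m+1}=n+1$ and $d_j=i_{j+1}-i_j$. Its contribution to $\sum_kU_k$ is
$$\sum_{j=0}^mi_jd_j=\frac{(n+1)^2-\sum_jd_j^2}{2}=\frac{(n-1)^2}{2}+\sum_{i\in O}\pi_i-\frac E2,\tag{10}$$
where
$$E=\sum_{j=0}^m(d_j-2)^2-\mathbf 1\{1\in O\}-\mathbf 1\{n\in O\}.$$
If $1\in O$, then $d_0=1$, and if $n\in O$, then $d_m=1$. Thus $E$ is a nonnegative integer. It vanishes exactly when the two end gaps belong to $\{1,2\}$ and all other gaps equal $2$. This happens exactly when the ladder is not a defect.

A check of index $i$ contributes
$$2(n+1-i)\min\{t,\kappa\}\le\kappa\,[2(n+1-i)-\pi_i]+\pi_it-\tfrac12\mathbf 1\{t\ne\kappa\}.\tag{11}$$
The inequality holds because $\pi_i$ and $2(n+1-i)-\pi_i$ are both at least $1/2$.

The total price of the open ports in a switch of index $i$ is at most
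$$\pi_i+3\cdot\mathbf 1\{\text{both ports open}\}-\tfrac12\mathbf 1\{\text{the switch is a defect}\}.\tag{12}$$

Add (10) and (11) over all ladders and checks, and bound the price of the open ports by (12). The number of switches of index $i$ is $\nu$ plus the sum of $\kappa$ over the checks of that index. Since $\sum_i\pi_i=2n-1$, we obtain
$$\sum_kU_k\le\nu n^2+\sum_{\text{checks}}2\kappa(n+1-i)+3\beta-\delta/2 .$$
The first two terms sum to $\sum_kV_k$, because $\sum_i(n+1-i)w_i=n^2$. ∎

**The first layer.** Let $Z$ be a large even integer. A link of *strength* $e$ has gain $2^{Ze/2}$, unless stated otherwise. Each port has a *main relay* in the second layer. The relays of the first layer are called *feeders*, and each is joined to the source with a large strength $\Gamma$.

- A ladder has one feeder, joined to the main relay of $(x,i)$ with strength $i$.
- A check has $\kappa$ feeders, each joined to all its main relays with strength $2$. If there is a second feeder, its gain to the $j$th main relay is multiplied by $j$.

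Every square submatrix of a check, after removal of the factor $2^Z$ from its entries, has a nonzero integer determinant.

**Bounding the cuts.** The determinant in (1) is the sum of the squared moduli of all minors of $H_{\Omega,S}$. Let $\mu(\Omega,S)$ be the largest total strength of a matching among the links in $H_{\Omega,S}$. As in [4], expanding each minor gives
$$I(\Omega,S)\le Z\mu(\Omega,S)+O(N\log N),\tag{13}$$
with an absolute implied constant.

For lower bounds, we assign rates to the links whose transmitter and receiver are active in a state. We call these rates *supported* if, for every cut, $I(\Omega,S)$ is at least $Z$ times the total rate on the links leaving the source side. Suppose that the rates are supported in every state of a schedule, and that their time averages form a flow of value $D'$ from source to destination. Since at least $D'$ leaves the source side of every cut, we then have $C\ge ZD'$.

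In a configuration without defects, let the feeders transmit and the main relays of open ports listen. Deliver the rate $w_i$ to each open port of index $i$. In a check, do so along a perfect matching between the feeders and the open ports.

Given a cut, *select* the following among the crossing links with positive rate: the one of highest index in each ladder, and all of them in each check. The rates of the open ladder ports up to an open index $i$ add up to $i$. Hence the total selected strength $e$ is at least the total crossing rate. The minor on the endpoints of the selected links is block diagonal, with squared modulus at least $2^{Ze}$. So these rates are supported.

**Loading the feeders.** Each network below has a schedule with supported rates that carries a flow $D$ from the feeders to the destination, or to a last layer of *drains*. Drains, when present, are joined to the destination with strength $\Gamma$.

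Use this schedule for a fraction $\Gamma/(\Gamma+D)$ of the time. For the remaining time, let the drains transmit and all other relays listen. Divide a total rate $\Gamma$ among the source links so as to conserve flow, and do the same for the drain links. These rates are supported, since each of the two stars contributes at least $Z\Gamma$ to any cut that one of its links crosses. Taking $\Gamma=8(n+1)D^2$, we get
$$C\ge\frac{Z\Gamma D}{\Gamma+D}\ge Z\Big(D-\frac1{8(n+1)}\Big)\qquad\text{in the YES case.}\tag{14}$$

To increase the number of layers to $K$, insert a chain of single relays after the source, with links of strength $\Gamma$. Give each new hop its own loading state, and multiply $\Gamma$ by $K$. Then (14) still holds. The upper bounds below are unchanged if the chain is kept on the source side.

### 6.5 Proof of Theorem 4

Number the switches $1,\dots,G$ in nondecreasing order of index, and put $L=12G^2$. For switch $j$, of index $i$, define
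$$f_j=2L+w_i,\qquad\rho_j=\sum_{j'\ge j}f_{j'} .$$
Let $D=\rho_1$ and $\rho_{G+1}=0$.

Give each port a *spare relay* in the second layer and a private feeder. The private feeder is joined to the main and spare relays with strength $L$, and these are the spare's only incoming links. All four relays of switch $j$ are joined to the destination with strength $\rho_j$. A port is open in a state if both of its relays listen.

*YES case.* Use each of the two configurations of Lemma 2(a) for half of the time. Each port is then closed for half of the time. Put $\alpha_j=L/(L+f_j)<1/2$. In a port of switch $j$, the spare transmits alone for a fraction $\alpha_j$ of the total time, and the main relay transmits alone for a fraction $1/2-\alpha_j$.

The transmitting relay sends at rate $f_j$ to the destination. The private feeder sends at rate $L$ to the spare whenever the spare listens, and to the main relay otherwise. Open ports also receive $w_i$ as in Section 6.4. Flow is conserved at the spare and the main relay, respectively, because
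$$L(1-\alpha_j)=f_j\alpha_j,\qquad L\alpha_j+w_i/2=f_j(1/2-\alpha_j).$$
The destination receives $D$.

To see that these rates are supported, extend the selection of Section 6.4. Add every crossing private link with positive rate, and the strongest crossing link to the destination. The strength of the latter is at least the total crossing rate into the destination, by the definition of $\rho_j$.

In the resulting minor, the destination's row has one nonzero entry, and so does the row of a selected spare. If a private link to a main relay is selected, the spare is transmitting, so the column of that feeder has one nonzero entry. Expanding along these rows and columns leaves the minor of Section 6.4. Hence the rates are supported, and (14) holds.

*NO case.* For $0\le j\le G$, let $\Omega_j$ contain the feeders and the second-layer relays of switches $j+1,\dots,G$. Fix any state.

Suppose that a matching across $\Omega_j$ joins a ladder or check feeder to the main relay of a closed port. The spare of that port is transmitting, so its private feeder is unmatched. Using the private feeder instead does not lower the total strength, since $L\ge n$. We may therefore assume that ladder and check feeders are matched only to open ports.

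The private feeders contribute at most $2Lj$, and the destination contributes at most $\rho_{j+1}$. If $j$ is the last switch of index $k$, this gives
$$\mu(\Omega_j,S)\le2Lj+U_k+\rho_{j+1}=D+U_k-V_k .\tag{15}$$

For any $j$, the ladders and checks contribute at most the number of ports, which is $2G$. If both ports of switch $j+1$ are open, the destination contributes at most $\rho_{j+2}\le\rho_{j+1}-2L$. Thus, for $0\le j<G$,
$$\mu(\Omega_j,S)\le D+2G-2L\cdot\mathbf 1\{\text{both ports of switch }j+1\text{ open}\}.\tag{16}$$

Add the $n$ inequalities (15), each with weight one, and the $G$ inequalities (16), each with weight $\eta=1/(8G^2)$. By Lemma 2(c), the weighted sum is at most
$$(n+\eta G)D+\Big(3\beta-\frac\delta2\Big)+\Big(\frac14-3\beta\Big).$$
The weights do not depend on the state, and their total is $n+\eta G\le n+1$. Every state has $\delta\ge1$. Averaging over any schedule and applying (13) yields
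$$C\le Z\Big(D-\frac1{4(n+1)}\Big)+O(N\log N).\tag{17}$$

Take $Z=2N^{p+2}$. The network can be written down in polynomial time, since $N$ and all the strengths are polynomial in $\nu$ and do not depend on $Z$. For large instances, the gap between (14) and (17) exceeds $2N^p$. An estimate of $C$ to within $N^p$ therefore distinguishes the two cases.

For the scheduling task, note that (17) bounds $R(\lambda)$ for any schedule all of whose states have a defect. In the YES case, a schedule within $N^p$ of optimal must therefore list a state without defects. In the NO case, no such state exists. Inspecting the list distinguishes the two cases. ∎

### 6.6 Proof of Theorem 5

Now each port consists of its main relay alone and is open when that relay listens. A switch of index $i$ has a drain in the third layer, joined to both of its main relays with strength $w_i$. Put $D=V_n$. Every switch contains a ladder port, so $D\le4\nu n$.

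*YES case.* Use each configuration of Lemma 2(a) for half of the time. A main relay receives $w_i$ while it listens and sends $w_i$ to its drain while it transmits. Flow is conserved, and the drains receive $D$ in total. Each drain hears exactly one transmitter, so each crossing drain link adds a separate diagonal block to the minor of Section 6.4. The rates are supported, and (14) holds.

*NO case.* For $0\le k\le n$, let $\Omega_k$ contain the feeders and the main relays of index greater than $k$. In every state,
$$\mu(\Omega_0,S)\le D-\beta,\qquad\mu(\Omega_k,S)\le U_k+D-V_k\quad(k\in[n]).$$
Give $\Omega_0$ weight three and the other cuts weight one. By Lemma 2(c), the weighted sum is at most $(n+3)D-\delta/2$. With $\delta_0=\max\{1,\epsilon\nu/\Delta\}$, Lemma 2(b) and (13) give
$$C\le Z\Big(D-\frac{\delta_0}{2(n+3)}\Big)+O(N\log N).\tag{18}$$

Since $1/(8(n+1))\le\delta_0/(4(n+3))$ and $\nu\ge D/(4n)$, the gap between (14) and (18) is at least
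$$3\gamma ZD-O(N\log N),\qquad\text{where }\gamma=\frac{\epsilon}{48\,n(n+3)\Delta}.$$
The constant $\gamma$ does not depend on the instance. For $Z=2N^{p+2}$ and large instances, this gap exceeds $2\gamma ZD+2N^p$. An estimate with error at most $\gamma C+N^p$ therefore distinguishes the two cases.

Likewise, in the YES case a schedule with this accuracy must list a state with fewer than $\delta_0$ defects. No such state exists in the NO case. ∎

## References

[1] K. Azarian, H. El Gamal and P. Schniter, "On the achievable diversity-multiplexing tradeoff in half-duplex cooperative channels," *IEEE Trans. Inf. Theory*, 2005.

[2] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[3] A. Özgür and S. N. Diggavi, "Approximately achieving Gaussian relay network capacity with lattice-based QMF codes," *IEEE Trans. Inf. Theory*, 2013.

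[4] M. Cardone, D. Tuninetti, R. Knopp and U. Salim, "Gaussian half-duplex relay networks: Improved constant gap and connections with the assignment problem," *IEEE Trans. Inf. Theory*, 2014.

[5] F. Parvaresh and R. Etkin, "Efficient capacity computation and power optimization for relay networks," *IEEE Trans. Inf. Theory*, 2014.

[6] S. Brahma, C. Fragouli and A. Özgür, "On the complexity of scheduling in half-duplex diamond networks," *IEEE Trans. Inf. Theory*, 2016.

[7] M. Cardone, D. Tuninetti and R. Knopp, "On the optimality of simple schedules for networks with multiple half-duplex relays," *IEEE Trans. Inf. Theory*, 2016.

[8] Y. H. Ezzeldin, M. Cardone, C. Fragouli and D. Tuninetti, "The approximate capacity of half-duplex line networks," *IEEE Trans. Inf. Theory*, 2020.

[9] R. H. Etkin, F. Parvaresh, I. Shomorony and A. S. Avestimehr, "Computing half-duplex schedules in Gaussian relay networks via min-cut approximations," *IEEE Trans. Inf. Theory*, 2014.

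[10] Y. H. Ezzeldin, M. Cardone, C. Fragouli and G. Caire, "Polynomial-time capacity calculation and scheduling for half-duplex 1-2-1 networks," *Proc. IEEE ISIT*, 2019.

[11] H. Bagheri, A. S. Motahari and A. K. Khandani, "On the capacity of the half-duplex diamond channel under fixed scheduling," *IEEE Trans. Inf. Theory*, 2014.

[12] S. Jain, M. Elyasi, M. Cardone and S. Mohajer, "On simple scheduling in half-duplex relay diamond networks," *Proc. IEEE ISIT*, 2019.

[13] L. Tassiulas and A. Ephremides, "Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks," *IEEE Trans. Autom. Control*, 1992.

[14] M. J. Neely, *Stochastic Network Optimization with Application to Communication and Queueing Systems*, Morgan & Claypool, 2010.

[15] B. Chern and A. Özgür, "Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits," *IEEE Trans. Inf. Theory*, 2014.

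[16] E. Arıkan, "Some complexity results about packet radio networks," *IEEE Trans. Inf. Theory*, 1984.

[17] L. Lovász, "Submodular functions and convexity," in *Mathematical Programming: The State of the Art*, Springer, 1983.

[18] M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.

[19] U. Feige, "A threshold of $\ln n$ for approximating set cover," *J. ACM*, 1998.

[20] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[21] C. H. Papadimitriou and M. Yannakakis, "Optimization, approximation, and complexity classes," *J. Comput. Syst. Sci.*, 1991.
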